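\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\bt}{{\bf t}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bi}{{\bf i}}
\newcommand{\bj}{{\bf j}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bg}{{\bf g}}
\newcommand{\comp}{\operatorname{comp}_p}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title[Sharp bounds for vanishing coefficients]{Sharp bounds for the vanishing coefficients of algebraic power series in positive characteristic}
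\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(t_1,\ldots,t_d)$ be an algebraic power series over a field of characteristic $p>0$. Adamczewski and Bell proved that the indices of its vanishing coefficients form a $p$-automatic set. Their bound for the size of the automaton is at least doubly exponential in the height $H$ of the coefficients of an equation for $f$. We prove that $O(H^d)$ states suffice, with an explicit constant. For equations of fixed, sufficiently large degree in $f$ and of degree $h$ in $t_1,\ldots,t_d$, we show that the largest number of states needed is $\exp(\Theta(h^{2d}))H^d$. We also extend both automaticity and the bound $O(H^d)$ to every commutative ring in which $p$ is nilpotent. Automaticity fails over all other commutative rings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

According to the Skolem--Mahler--Lech theorem, the zeros of a linear recurrence over a field of characteristic $0$ form an eventually periodic set. Lech \cite{Lech} noticed that this is false in characteristic $p>0$: over $\F_p(x)$, the sequence $(1+x)^n-x^n-1$ vanishes exactly at the powers of $p$. Derksen \cite{Der} found the right substitute. The zero set is always $p$-\emph{automatic}, which means that a finite automaton can decide membership from the base-$p$ expansion of $n$. Automata also govern algebraic power series over finite fields, by a theorem of Christol \cite{Christol}. Adamczewski and Bell \cite{AB} brought the two results together. Write $\bt=(t_1,\ldots,t_d)$ and, for $f=\sum_{\bn\in\N^d}a(\bn)\bt^{\bn}$, set
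$$
\cZ(f):=\{\bn\in\N^d\mid a(\bn)=0\}\,.
$$

\begin{thm}[Adamczewski--Bell]\label{thm:AB}
If $K$ is a field of characteristic $p$ and $f\in K[[\bt]]$ is algebraic over $K(\bt)$, then $\cZ(f)$ is $p$-automatic.
\end{thm}

The effective content of this theorem lies in the size of the automaton. For $\mathcal S\subseteq\N^d$, let $\comp(\mathcal S)$ be the least number of states of an automaton that recognizes $\mathcal S$, reading the least significant digits first (see Section \ref{sec:background}). We measure algebraic series in the following way.

\begin{defn}
Let $q$ be a power of $p$, let $K$ be a field containing $\F_q$, and let $s,h,H$ be positive integers. A series $f\in K[[\bt]]$ has \emph{type} $(q;s,h,H)$ if there are algebraically independent elements $\bx=(x_1,\ldots,x_r)$ of $K$, with $r\geq0$, and a nonzero polynomial $P\in\F_q[\bx,\bt,y]$ such that
$$
P(\bx,\bt,f)=0,\qquad \deg_yP\le s,\qquad \deg_{\bt}P\le h,\qquad \deg_{\bx}P\le H\,.
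$$
\end{defn}

Degrees are total degrees. Every algebraic series in characteristic $p$ has a type with $q=p$: take for $\bx$ a transcendence basis of the field generated by the coefficients of an equation. The parameter $H$ plays the role of the logarithmic height over number fields. We prove the following strengthening of Theorem \ref{thm:AB}.

\begin{thm}\label{thm:main}
Let $f\in K[[t_1,\ldots,t_d]]$ have type $(q;s,h,H)$, and set $m:=(s+1)\binom{h+d}{d}$. Then $\cZ(f)$ is $p$-automatic and
$$
\comp(\cZ(f))\le q^{m^2}(pm^2H)^d\,.
$$
The same bound holds for automata that read the most significant digits first.
\end{thm}

This gives the true order of growth in $h$ and in $H$ simultaneously.

\begin{thm}\label{thm:sharp}
Fix $d$, $q$ and $s\geq p^8$. Let $\mathcal C(h,H)$ be the maximum of $\comp(\cZ(f))$ over all series in $d$ variables of type $(q;s,h,H)$. There are positive constants $c_0,c_1,c_2$ such that
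$$
\exp(c_1h^{2d})\,H^d\ \le\ \mathcal C(h,H)\ \le\ \exp(c_2h^{2d})\,H^d\qquad\text{for all } h,H\geq c_0\,.
$$
\end{thm}

We compare these statements with earlier work.

\begin{itemize}
\item[$\bullet$] Effective bounds were given in \cite[Section 6]{Der} for linear recurrences and in \cite[Section 8]{AB} for algebraic series. Both describe the states by means of a finite vector space whose dimension grows at least linearly with $H$. Counting in that space cannot give less than an exponential in $H$, and the bound in \cite{AB} is at least doubly exponential. Our bound is linear in $H$ when $d=1$, and it does not depend on $r$.

\medskip
\item[$\bullet$] Over $K=\F_q$, Adamczewski, Bostan and Caruso \cite{ABC}, extending work of Bridy \cite{Bridy}, obtain the bound $q^m$. Theorem \ref{thm:sharp} shows that an exponent quadratic in $m$ is unavoidable over infinite fields.

\medskip
\item[$\bullet$] If $\cZ(f)$ is nonempty, Theorem \ref{thm:main} implies that it has an element whose coordinates are at most $\exp(CH^d)$, where $C=C(q,d,s,h)$. The exponent $d$ is optimal here too, already for rational functions over $\F_p(x)$ (Proposition \ref{prop:least}). Derksen and Masser \cite{DM} proved explicit height bounds for the special case of $S$-unit equations, and observed that the least solution can be exponentially large.
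\end{itemize}

\medskip
Our method does not require the coefficients to lie in a field. Over a ring with nilpotents, a polynomial equation alone says nothing about $\cZ(f)$: if $\varepsilon^2=0$, then $(\varepsilon g)^2=0$ for every series $g$. We therefore use the series provided by the implicit function theorem.

\begin{defn}\label{def:ring}
Let $R$ be a commutative ring and $\by=(y_1,\ldots,y_N)$. If $G_1,\ldots,G_N$ lie in the ideal $(\bt)+(\by)^2$ of $R[\bt,\by]$, then the system $g_i=G_i(\bt,\bg)$ has a unique solution $\bg$ in power series without constant term. A series $f\in R[[\bt]]$ is \emph{algebraic} if $f=S(\bt,\bg)$ for such a system and some $S\in R[\bt,\by]$.
\end{defn}

Over a field this is the usual notion, by the Artin--Mazur theorem (see \cite{AMR}). It follows the Henselian point of view that Duan and Wang \cite{DW} propose for rings with zero divisors.

\begin{thm}\label{thm:ring}
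Let $R$ be a commutative ring. The sets $\cZ(f)$ are $p$-automatic for all $d$ and all algebraic $f\in R[[t_1,\ldots,t_d]]$ if and only if $p$ is nilpotent in $R$.

In that case, fix $\theta_1,\ldots,\theta_c\in R$. If the coefficients of $S,G_1,\ldots,G_N$ are integer polynomials of degree at most $H\geq1$ in the $\theta_i$, then
$$
\comp(\cZ(f))\le CH^d\,,
$$
where $C$ depends only on the $\theta_i$, on $d$ and $N$, and on the degrees of $S,G_1,\ldots,G_N$.
\end{thm}

For $R=\mathbb Z/p^e\mathbb Z$, automaticity is due to Denef and Lipshitz \cite{DL}. Over general rings, Dong and Shafrir \cite{DS1,DS2} treated rational functions with denominator $B_1(t_1)\cdots B_d(t_d)$. For that class they obtain the finer property of $p$-normality, which general algebraic series do not have.

\medskip
Our automaton comes from Derksen's Frobenius splitting, as in \cite{AB}. The new point is that it remembers very little. Once the last $\log_pH+O(1)$ digits read are known, only a bounded number of states are possible. To prove this we show that, when $p^\nu$ is large compared with $H$, the tuples $\bx$ and $\bx^{p^\nu}$ can be treated as independent variables in the relevant bilinear equation, even though its matrix has large degree. A count of leading coefficients then gives a bound in which no degree appears.

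Section \ref{sec:applications} contains a Diophantine consequence, and Section \ref{sec:background} the facts about automata that we need. The states are counted in Section \ref{sec:count}. Theorems \ref{thm:main}, \ref{thm:ring} and \ref{thm:sharp} are proved in Sections \ref{sec:fields}, \ref{sec:rings} and \ref{sec:lower} respectively. Section \ref{sec:conclude} records what remains open.

\section{Linear recurrences and equations in matrices}\label{sec:applications}

The applications in \cite{AB} concern sums of linear recurrences, $S$-unit equations, and subvarieties of linear groups. Once the signs of the exponents are fixed, all of them take the following form.

\begin{thm}\label{thm:matrices}
Let $R$ be a commutative ring in which $p$ is nilpotent, and fix $\theta_1,\ldots,\theta_c\in R$. Let $M_1,\ldots,M_d$ be $N\times N$ matrices over $R$, and let $F_1,\ldots,F_b$ be polynomials over $R$ of degree at most $D$ in the entries of such a matrix. Assume that all entries and coefficients are integer polynomials of degree at most $H\geq1$ in the $\theta_i$. Then
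$$
\mathcal S:=\{\bn\in\N^d\mid F_i(M_1^{n_1}\cdots M_d^{n_d})=0\text{ for }1\le i\le b\}
$$
satisfies $\comp(\mathcal S)\le CH^d$, where $C$ depends only on the $\theta_i$ and on $d,N,b,D$. If $\mathcal S$ is nonempty, it has an element with coordinates less than $p^{CH^d}$. If it is finite, all its elements have this property.
\end{thm}

\begin{proof}
Replace the $F_i$ by the single polynomial $F=\sum_iz^iF_i$ over $R[z]$. A monomial of degree $l$ in the entries of a matrix is an entry of its $l$th tensor power. Hence $\sum_{\bn}F(M_1^{n_1}\cdots M_d^{n_d})\bt^{\bn}$ is a linear combination of entries of the matrices $\prod_{i}(I-t_iM_i^{\otimes l})^{-1}$, $0\le l\le D$. It thus equals $A(\bt)/B(\bt)$, where $B({\bf0})=1$, the degrees of $A$ and $B$ are bounded, and their coefficients have degree $O(H)$ in $z$ and the $\theta_i$. Now $A/B=A(1+g)$ with $g=(1-B)(1+g)$. Theorem \ref{thm:ring} and Lemma \ref{lem:pump} below give the result.
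\end{proof}

\section{Background on automatic sets}\label{sec:background}

A \emph{digit} is an element of $\{0,\ldots,p-1\}^d$. We write words with the least significant digit first. For a word $u=\bj_0\cdots\bj_{\nu-1}$ of length $|u|=\nu$, for $\bn\in\N^d$ and for $\mathcal S\subseteq\N^d$, put
$$
[u]:=\sum_{l<\nu}p^l\bj_l,\qquad u*\bn:=[u]+p^\nu\bn,\qquad \mathcal S_u:=\{\bn\in\N^d\mid u*\bn\in\mathcal S\}\,.
$$
Then $(uu')*\bn=u*(u'*\bn)$. The sets $\mathcal S_u$ form the $p$-\emph{kernel} of $\mathcal S$. By theorems of Eilenberg and Salon, $\mathcal S$ is $p$-automatic exactly when its kernel is finite (see \cite{AS} or \cite[Section 5]{AB}). The elements of the kernel are the states of the minimal automaton, so $\comp(\mathcal S)$ is the number of distinct sets $\mathcal S_u$. Let $\|\bn\|$ denote the largest coordinate of $\bn$. We recall a standard pumping argument.

\begin{lem}\label{lem:pump}
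Let $B=\comp(\mathcal S)$ be finite. If $\mathcal S$ is nonempty, some $\bn\in\mathcal S$ satisfies $\|\bn\|<p^B$. If $\mathcal S$ is finite, every $\bn\in\mathcal S$ does.
\end{lem}

\begin{proof}
Suppose that $[w]\in\mathcal S$, where $|w|>B$ and the last digit of $w$ is nonzero. Comparing the prefixes of length at most $B$, we can write $w=uu'u''$ with $u',u''$ nonempty and $\mathcal S_u=\mathcal S_{uu'}$. Then $[u(u')^iu'']\in\mathcal S$ for all $i\geq0$. So $\mathcal S$ is infinite and has an element with fewer digits than $[w]$.
\end{proof}

\section{Counting the states}\label{sec:count}

Fix $e\geq1$. Let $\cO$ be the ring of integers of the unramified extension of $\mathbb Q_p$ with residue field $\F_q$, and set $k:=\cO/p^e\cO$. Let $\Lambda$ be the localization of $k[\bx]$ at the prime ideal $(p)$. Theorem \ref{thm:main} needs only the case $e=1$, where $k=\F_q$ and $\Lambda=\F_q(\bx)$.

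A polynomial that is nonzero modulo $p$ is not a zero divisor in $k[\bx]$, so $k[\bx]\subseteq\Lambda$. The ring $\Lambda$ is the quotient by $p^e$ of the discrete valuation ring $\cO[\bx]_{(p)}$. Consequently:
\begin{itemize}
\item[(a)] a submodule of a $\Lambda$-module with $m$ generators can be generated by $m$ elements;
\item[(b)] a finitely generated $\Lambda$-module is a direct sum of modules $\Lambda/p^a\Lambda\simeq p^{e-a}\Lambda$, and so embeds in a free module of finite rank.
\end{itemize}

Let $\sigma$ be the endomorphism of $k[\bx]$ that acts on $k$ as the Frobenius automorphism and sends $x_i$ to $x_i^p$. Since $\sigma(\xi)\equiv\xi^p\bmod p$, it extends to $\Lambda$. Every $\xi\in k[\bx]$ can be written uniquely as
\begin{equation}\label{eq:split}
\xi=\sum_{\bi\in\{0,\ldots,p-1\}^r}\bx^{\bi}\sigma(\xi_{\bi})\,,\qquad \xi_{\bi}\in k[\bx]\,,
\end{equation}
and then $\deg\xi_{\bi}\le(\deg\xi)/p$.

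Let $\Lambda'$ be either $\Lambda$ or, when $e=1$, a finite separable extension of $\F_q(\bx)$ equipped with $\sigma(\xi)=\xi^p$. In both cases, for elements $\xi_{\bi}$ of $\Lambda'$,
\begin{equation}\label{eq:free}
\sum_{\bi\in\{0,\ldots,p-1\}^r}\bx^{\bi}\sigma(\xi_{\bi})=0\quad\Longrightarrow\quad\xi_{\bi}=0\text{ for all }\bi\,.
\end{equation}
In the first case one clears denominators. In the second, $\bx$ is a separating transcendence basis of $\Lambda'$ over $\F_q$, hence a $p$-basis.

Fix $m\geq2$ and $H\geq1$. Let $E$ be the set of row vectors in $k[\bx]^m$ whose entries have degree at most $H$. All our upper bounds come from the next statement.

\begin{thm}\label{thm:count}
For each digit $\bj$, let $A_{\bj}$ be an $m\times m$ matrix over $k[\bx]$ with entries of degree at most $(p-1)H$. Let $v(\bn)\in\Lambda'^m$, $\bn\in\N^d$, be column vectors such that
\begin{equation}\label{eq:rec}
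v(p\bn+\bj)=A_{\bj}\,\sigma(v(\bn))\qquad\text{for all }\bn\text{ and }\bj\,.
\end{equation}
For $W\subseteq E$, set $Z(W):=\{\bn\mid\ell v(\bn)=0\text{ for all }\ell\in W\}$. Then
$$
\comp(Z(W))\le q^{em^2}(pm^2H)^d\,.
$$
The same bound holds when the most significant digits are read first.
\end{thm}

We need two lemmas. Let $\bz=(z_1,\ldots,z_r)$ be new indeterminates, and write $\bx^Q=(x_1^Q,\ldots,x_r^Q)$. It is essential that the first lemma places no restriction on the degree of $A$.

\begin{lem}\label{lem:separate}
Let $Q>m^2H$ be an integer and let $A$ be an $m\times m$ matrix over $k[\bx]$. There is an $m\times m$ matrix $G$ over $k[\bx,\bz]$ such that, for all $\ell\in E$ and all column vectors $w\in k[\bz]^m$,
\begin{equation}\label{eq:separate}
\ell(\bx)A(\bx)w(\bx^Q)=0\quad\Longleftrightarrow\quad\ell(\bx)G(\bx,\bz)w(\bz)=0\,.
\end{equation}
\end{lem}

\begin{proof}
Lift $A$ and all the vectors $\ell,w$ to polynomials over $\cO$, without increasing degrees. Identify $m\times m$ matrices with columns of length $m^2$, so that $\ell Gw=(\ell\otimes w)G$. Let $\mathcal F\subseteq\cO[\bx,\bz]^{m^2}$ consist of the rows $\ell(\bx)\otimes w(\bz)$ coming from solutions of the left-hand side of \eqref{eq:separate}, together with the rows of $p^eI_{m^2}$. Every $\varphi\in\mathcal F$ has degree at most $H$ in $\bx$ and satisfies $\varphi(\bx,\bx^Q)A\equiv0\bmod p^e$.

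Among the nonsingular square matrices with rows in $\mathcal F$, choose $M$ whose determinant has least $p$-adic valuation. Write $\det M=p^a\Delta$ with $p\nmid\Delta$. Every determinant with rows in $\mathcal F$ is divisible by $p^a$. Hence Cramer's rule gives, for each $\varphi\in\mathcal F$, a row $c_\varphi$ over $\cO[\bx,\bz]$ with
$$
\Delta\varphi=c_\varphi M\,.
$$
Applying this to the rows of $p^eI$ yields a matrix $M'$ over $\cO[\bx,\bz]$ with $M'M=p^e\Delta I$, and therefore also $MM'=p^e\Delta I$.

Write $M(\bx,\bx^Q)A=p^eb$ with $b\in\cO[\bx]^{m^2}$, and set $G:=M'b$. For $\varphi\in\mathcal F$ we have
$$
\Delta\varphi G=c_\varphi MM'b=p^e\Delta c_\varphi b\,,
$$
so $\varphi G\equiv0\bmod p^e$. This is the direct implication in \eqref{eq:separate}. On the other hand $p^eG(\bx,\bx^Q)=(M'M)(\bx,\bx^Q)A$, whence
$$
G(\bx,\bx^Q)=\Delta(\bx,\bx^Q)A\,.
$$
Since $\deg_{\bx}\Delta\le m^2H<Q$, distinct monomials of $\Delta$ remain distinct under $\bz\mapsto\bx^Q$. Thus $\Delta(\bx,\bx^Q)$ is nonzero modulo $p$, and is not a zero divisor in $k[\bx]$. The converse implication follows by substituting $\bz=\bx^Q$.
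\end{proof}

\begin{lem}\label{lem:closed}
Let $G$ be an $m\times m$ matrix over $k[\bx,\bz]$. As $Y$ ranges over the subsets of $k[\bz]^m$, there are at most $q^{em^2}-1$ distinct sets
$$
\{\ell\in k[\bx]^m\mid\ell Gw=0\text{ for all }w\in Y\}\,.
$$
\end{lem}

\begin{proof}
Regard each $Gw$ as a polynomial in $\bz$ with coefficients in $\Lambda^m$. Let $V(Y)\subseteq\Lambda^m$ be the submodule generated by the coefficients of all $Gw$, $w\in Y$. The set in the statement is determined by $V(Y)$, so it suffices to count these modules.

Fix a submodule $V_0\subseteq\Lambda^m$. Let $J$ be the image of $k[\bz]^m$ in $(\Lambda^m/V_0)[\bz]$ under $G$, and let $J_0$ be the set of elements of $J$ killed by $p$. This is an $\F_q[\bz]$-module. Fix a monomial order on the monomials in $\bz$. We claim that the leading coefficients of the nonzero elements of $J_0$ span an $\F_q$-vector space of dimension at most $m$.

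Suppose that $\xi_0,\ldots,\xi_m\in J_0$ have linearly independent leading coefficients. Then they are linearly independent over $\F_q[\bz]$, as one sees by considering the largest monomial occurring in the terms of a relation. After localization at $(p)$, the module $J_{(p)}$ over $k[\bz]_{(p)}$ has $m$ generators and contains a copy of $\F_q(\bz)^{m+1}$. This contradicts (a) and proves the claim. There are thus at most $q^m-1$ leading coefficients.

Now let $V(Y)\supsetneq V_0$. Some $Gw$, $w\in Y$, has nonzero image in $J$. Multiplying by a suitable power of $p$ gives a nonzero element of $J_0$, whose leading coefficient lies in $V(Y)/V_0$. Hence $V(Y)$ contains a member of a list of at most $q^m-1$ modules strictly containing $V_0$, and this list depends only on $G$ and $V_0$.

The module $\Lambda^m$ has length $em$. Starting from $V_0=0$, we therefore reach every $V(Y)\neq\Lambda^m$ in at most $em-1$ such steps. The number of modules $V(Y)$ is at most
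$$
1+\sum_{i=0}^{em-1}(q^m-1)^i\le1+q^{m(em-1)}\le q^{em^2}-1\,.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
For $\ell\in E$ and a digit $\bj$, write $\ell A_{\bj}=\sum_{\bi}\bx^{\bi}\sigma(\ell_{\bi})$ as in \eqref{eq:split}. Since $\deg(\ell A_{\bj})\le pH$, all the $\ell_{\bi}$ lie in $E$. For $W\subseteq E$, let $T_{\bj}W\subseteq E$ be the set of all $\ell_{\bi}$ obtained from elements $\ell$ of $W$. For a column $w\in\Lambda'^m$ we have $\ell A_{\bj}\sigma(w)=\sum_{\bi}\bx^{\bi}\sigma(\ell_{\bi}w)$. By \eqref{eq:free}, this vanishes if and only if $T_{\bj}\{\ell\}$ annihilates $w$.

For $u=\bj_0\cdots\bj_{l-1}$, put $T_u:=T_{\bj_{l-1}}\circ\cdots\circ T_{\bj_0}$ and $A_u:=A_{\bj_0}\sigma(A_{\bj_1})\cdots\sigma^{l-1}(A_{\bj_{l-1}})$. By induction,
\begin{equation}\label{eq:adjoint}
\ell A_u\sigma^{|u|}(w)=0\quad\Longleftrightarrow\quad T_u\{\ell\}\text{ annihilates }w\,.
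\end{equation}
As $v(u*\bn)=A_u\sigma^{|u|}(v(\bn))$, we obtain $Z(W)_u=Z(T_uW)$. This set depends only on the $\Lambda$-module $\langle T_uW\rangle$ spanned by $T_uW$. We count these modules.

Let $Q=p^\nu$ satisfy $m^2H<Q\le pm^2H$, and fix a word $u$ of length $\nu$. For a submodule $\mathcal N$ of the module of rows $\Lambda^m$, set
$$
\mathcal N^u:=\{\ell\in E\mid T_u\{\ell\}\subseteq\mathcal N\}\,.
$$
By (b) applied to $\Lambda^m/\mathcal N$, the module $\mathcal N$ is the annihilator of a set $Y$ of columns. Clearing denominators, we may take $Y\subseteq k[\bx]^m$. By \eqref{eq:adjoint}, $\mathcal N^u$ is defined in $E$ by the equations $\ell A_u\sigma^\nu(w)=0$, $w\in Y$. The entries of $\sigma^\nu(w)$ are polynomials in $\bx^Q$. Lemmas \ref{lem:separate} and \ref{lem:closed} therefore show that $\mathcal N^u$ takes at most $q^{em^2}-1$ values as $\mathcal N$ varies.

If $\mathcal N=\langle T_uW'\rangle$ for some $W'\subseteq E$, then $W'\subseteq\mathcal N^u$, and so $\mathcal N=\langle T_u\mathcal N^u\rangle$ is determined by $\mathcal N^u$. Since $T_{u'u}W=T_u(T_{u'}W)$, the words ending in $u$ produce at most $q^{em^2}-1$ modules. There are $Q^d$ words of length $\nu$, and fewer than $Q^d$ shorter words. The total number of modules is thus at most $q^{em^2}Q^d$, as required.

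For the other direction of reading, take as states the sets $E(\bn):=\{\ell\in E\mid\ell v(\bn)=0\}$. The initial state is $E({\bf0})$, the accepting states are those containing $W$, and the transitions are given by
$$
E(p\bn+\bj)=\{\ell\in E\mid T_{\bj}\{\ell\}\subseteq E(\bn)\}\,.
$$
Every $\bn$ can be written as $u*\bn'$ with $|u|=\nu$. Then $E(\bn)=\mathcal N^u$, where $\mathcal N$ is the annihilator of $v(\bn')$ in $\Lambda^m$. So there are again at most $q^{em^2}Q^d$ states.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:fields}

We construct a recurrence of the form \eqref{eq:rec} from the equation $P(\bx,\bt,f)=0$. Write $f=\sum a(\bn)\bt^{\bn}$ and $P_y=\partial P/\partial y$. The residue computation in Step 2 is that of \cite{BCCD,ABC}. We repeat it in order to keep track of the degree in $\bx$.

\medskip
\noindent{\bf Step 1.} \emph{We may assume that $P_y(\bx,\bt,f)\neq0$.}

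Replace $P$ by an irreducible factor vanishing at $f$. By Gauss's lemma, $P$ then divides every element of $\F_q[\bx,\bt,y]$ that vanishes at $f$. Suppose that $P_y$ vanishes at $f$. Then $P_y=0$. Differentiating the equation with respect to $t_i$ shows that $\partial P/\partial t_i$ vanishes at $f$, so it is zero as well. Thus $P=P^*(\bx,\bt^p,y^p)$ for some polynomial $P^*$.

The series $f^*=\sum a(\bn)^p\bt^{\bn}$ satisfies $P^*(\bx,\bt,f^*)=0$ and $\cZ(f^*)=\cZ(f)$. Passing to $(P^*,f^*)$ lowers the degree in $y$ and increases no other degree, so we conclude by induction.

\medskip
\noindent{\bf Step 2.} \emph{The recurrence.}

Let $K_1$ be the field generated over $\F_q(\bx)$ by the coefficients of $f$, and let $\mathcal L:=K_1((t_1))\cdots((t_d))$. Work in $\mathcal L((T))$ with $y=f+T$, and let $\res$ denote the coefficient of $T^{-1}$. For $\varphi\in\mathcal L((T))$, only powers of $T^p$ occur in $\varphi^p$. Therefore
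$$
\res(y^i\varphi^p)=0\quad(0\le i\le p-2),\qquad\res(y^{p-1}\varphi^p)=(\res\varphi)^p\,.
$$
For $0\le b\le s$, put $g_b:=\res(y^b/P)=f^b/P_y(\bx,\bt,f)$. Writing $y^b/P=y^bP^{p-1}/P^p$, we get
$$
g_b=\sum_{c=0}^sM_{b,c}\,g_c^p\,,
$$
where $M_{b,c}\in\F_q[\bx,\bt]$ is the coefficient of $y^{pc+p-1}$ in $y^bP^{p-1}$. It has degree at most $(p-1)H$ in $\bx$ and at most $(p-1)h$ in $\bt$.

Consider the $m$ series $\bt^{\bi}g_b$, where $\bi\in\N^d$, $i_1+\cdots+i_d\le h$ and $0\le b\le s$. Let $v(\bn)\in K_1^m$ list their coefficients of $\bt^{\bn}$. Each monomial in $\bt$ occurring in $\bt^{\bi}M_{b,c}$ has the form $\bt^{p\bi'+\bj}$, with $\bj$ a digit and $i'_1+\cdots+i'_d\le h$. Let its coefficient be the entry of $A_{\bj}$ in row $(\bi,b)$ and column $(\bi',c)$. Then
$$
\bt^{\bi}g_b=\sum_{\bj}\bt^{\bj}\sum_{\bi',c}(A_{\bj})_{(\bi,b),(\bi',c)}\,(\bt^{\bi'}g_c)^p\,,
$$
and taking the coefficient of $\bt^{p\bn+\bj}$ gives \eqref{eq:rec}. If $P=\sum_bP_b(\bx,\bt)y^b$, then $f=\sum_bbP_bg_b$. Hence $a(\bn)=\ell v(\bn)$ for some fixed $\ell\in E$.

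\medskip
\noindent{\bf Step 3.} \emph{The extension $K_1/\F_q(\bx)$ is finite and separable.}

By Step 2 it is generated by the $m$ entries of $v({\bf0})$. Let $\partial$ be a derivation of $K_1$ that vanishes on $\F_q(\bx)$, and extend it coefficientwise to $K_1[[\bt]]$. Then $P_y(\bx,\bt,f)\,\partial f=0$. Thus $\partial f=0$, and so $\partial=0$. A finitely generated field extension with no nonzero derivation is finite and separable \cite[Chapter VIII, \S5]{Lang}.

\medskip
Theorem \ref{thm:count}, with $e=1$, $\Lambda'=K_1$ and $W=\{\ell\}$, now gives Theorem \ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:ring}}\label{sec:rings}

Give weight $2$ to each $t_i$ and weight $1$ to each $y_i$. We use formal sums of homogeneous elements of $R[\bt,\by^{\pm1}]$ whose weights are bounded below. In this ring, $1-T$ is invertible whenever all monomials of $T$ have positive weight. We write $[\by^{\bk}]$ for the extraction of a coefficient. The first lemma is a form of the classical representation of algebraic series as diagonals (compare \cite{DL}).

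\begin{lem}\label{lem:ct}
With the notation of Definition \ref{def:ring}, set
$$
\Phi:=S\det(\delta_{il}-\partial G_i/\partial y_l),\qquad 1-T:=\prod_{i=1}^N(1-G_i/y_i)\,.
$$
Then all monomials of $T$ have positive weight, and $f=[\by^{\bf0}]\,\Phi/(1-T)$.
\end{lem}

\begin{proof}
All monomials of $G_i$ have weight at least $2$, which gives the first claim. Let $\hat\bg$ be the solution in $R[\bt][[z_1,\ldots,z_N]]$ of $\hat g_i=z_iG_i(\bt,\hat\bg)$. The Lagrange--Good formula (see \cite{Gessel}) states that
$$
\frac{\Phi(\bt,\hat\bg)}{\det\big(\delta_{il}-z_i\frac{\partial G_i}{\partial y_l}(\bt,\hat\bg)\big)}=\sum_{\bk\in\N^N}z_1^{k_1}\cdots z_N^{k_N}\,[\by^{\bk}]\,\Phi G_1^{k_1}\cdots G_N^{k_N}\,.
$$
It consists of polynomial identities with integer coefficients, so it holds over any commutative ring. The fixed point iteration defining $\hat\bg$ also converges $\bt$-adically, and the determinant is $1$ modulo $(\bt)$. The term of index $\bk$ on the right has order at least $(k_1+\cdots+k_N)/2$ in $\bt$. The identity therefore holds in $R[z_1,\ldots,z_N][[\bt]]$, and we may set all $z_i=1$. The left side becomes $f$ and the right side becomes $[\by^{\bf0}]\,\Phi/(1-T)$.
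\end{proof}

We now use the notation of Section \ref{sec:count} with $q=p$, so that $k=\mathbb Z/p^e\mathbb Z$. The next reduction, by primary decomposition, follows \cite[Section 9]{Der} and \cite{DS2}.

\begin{lem}\label{lem:embed}
Let $R$ be a nonzero finitely generated commutative ring with $p^eR=0$. For a suitable $r$, the ring $R$ embeds in a commutative $\Lambda$-algebra $R'$ that is finitely generated as a $\Lambda$-module.
\end{lem}

\begin{proof}
The ring $R$ embeds in a finite product of finitely generated rings whose zero ideal is primary. Adjoining indeterminates preserves this property, so we may assume that all factors have the same dimension $r$. Each factor embeds in its localization $R_0$ at the nilradical. This is an Artinian local ring, whose residue field $K_0$ is finitely generated of transcendence degree $r$ over $\F_p$.

Send $\bx$ to lifts of a transcendence basis of $K_0$. Polynomials that are nonzero modulo $p$ become units, so $R_0$ is a $\Lambda$-algebra. It has a finite filtration with quotients $K_0$, and $[K_0:\F_p(\bx)]$ is finite. Hence $R_0$ is a finitely generated $\Lambda$-module. Take for $R'$ the product of the rings $R_0$.
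\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
Assume that $p^eR=0$ and $R\neq0$. It suffices to prove the quantitative statement, since the $\theta_i$ can be taken to be the coefficients of $S$ and the $G_i$. We may assume that the $\theta_i$ generate $R$. Implied constants have the dependence allowed for $C$.

Take $R'$ from Lemma \ref{lem:embed}. Let $\omega$ be a column of generators $\omega_1=1,\omega_2,\ldots$ of the $\Lambda$-module $R'$. There is $D\in k[\bx]$, nonzero modulo $p$, such that $D\theta_i\omega=M_i\omega$ for matrices $M_i$ over $k[\bx]$. The coefficients of $\Phi$ and $T$ in Lemma \ref{lem:ct} have degree at most $H'=O(H)$ in the $\theta_i$. Taking products of the $M_i$, we obtain
$$
D^{H'}T\omega=M_T\,\omega,\qquad D^{H'}\Phi\omega=M_\Phi\,\omega\,.
$$
Here $M_T$ and $M_\Phi$ are matrices over $k[\bx][\bt,\by^{\pm1}]$, of degree $O(H)$ in $\bx$, that involve only the monomials in $(\bt,\by)$ of $T$ and $\Phi$ respectively. Summing a geometric series gives
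$$
\frac{\Phi}{1-T}\,\omega=(D^{H'}I-M_T)^{-1}M_\Phi\,\omega\,.
$$
The first coordinate reads $\Phi/(1-T)=\sum_i\omega_iB_i/\Delta$, where $\Delta=\det(D^{H'}I-M_T)$ and the $B_i$ are given by Cramer's rule.

By (b), there are finitely many $\Lambda$-linear forms $\lambda:R'\to\Lambda$ with no common nonzero zero. We scale them so that $\lambda(\omega_i)\in k[\bx]$. Applying them coefficientwise, we find
$$
\cZ(f)=\bigcap_\lambda\cZ(\lambda(f)),\qquad\lambda(f)=[\by^{\bf0}]\,F_\lambda/U,\qquad U:=\Delta^{p^{e-1}}\,.
$$
The Laurent polynomials $F_\lambda$ and $U$ have coefficients in $k[\bx]$ of degree $O(H)$. For some bounded $h\geq1$, their monomials belong to the set $\mathcal M$ of all $\bt^{\bi}\by^{\bk}$ with $0\le i_l\le h$ and $|k_l|\le h$.

Extend $\sigma$ by $t_i\mapsto t_i^p$ and $y_i\mapsto y_i^p$. As in \cite{DL}, the congruence $\sigma(\Delta)\equiv\Delta^p\bmod p$ implies $\sigma(U)=U^p$. Hence
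$$
\mu/U=\mu U^{p-1}\,\sigma(1/U)\qquad(\mu\in\mathcal M)\,.
$$
Only the monomials of $\mu U^{p-1}$ of the form $\bt^{\bj}\sigma(\mu')$ contribute to the coefficient of $\bt^{p\bn+\bj}\by^{\bf0}$, and for these $\mu'\in\mathcal M$. So the vectors $v(\bn):=([\bt^{\bn}\by^{\bf0}]\,\mu/U)_{\mu\in\mathcal M}$ satisfy \eqref{eq:rec}, with matrices of bounded size and of degree $O(H)$. Moreover $\cZ(f)=Z(W)$, where $W$ consists of the rows of coefficients of the $F_\lambda$. Theorem \ref{thm:count} gives $\comp(\cZ(f))=O(H^d)$.

Conversely, suppose that $p$ is not nilpotent in $R$. If $R$ has characteristic $0$, take the rational series $f=\sum(n_1-n_2^2)t_1^{n_1}t_2^{n_2}$. It is algebraic, as in the proof of Theorem \ref{thm:matrices}. The kernel of $\cZ(f)$ contains the infinitely many sets $\{n_1=p^ln_2^2\}$, $l\geq0$. Otherwise, the characteristic $a$ of $R$ has a prime factor $p'\neq p$. Let $g=t+g^{p'}$. Then $(a/p')g=(a/p')\sum_{i\geq0}t^{(p')^i}$, whose zero set is not $p$-automatic by Cobham's theorem \cite{Cobham}.
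\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:lower}

The upper bound follows from Theorem \ref{thm:main}. In this section, implied constants depend only on $p$ and $d$. The factor $H^d$ in the lower bound comes from large multiplicative orders, as in the example of Derksen and Masser \cite[(1.16)]{DM}.

Fix distinct odd primes $p_1,\ldots,p_d$ different from $p$. Given $H_0\geq1$, let $H_i$ be the largest power of $p_i$ not exceeding $H_0$. Let $\kappa$ be the order of $p$ modulo $H_1\cdots H_d$. If $p_i^{a_i}$ exactly divides $p^{p_i-1}-1$, then the order of $p$ modulo $p_i^a$ is divisible by $p_i^{a-a_i}$ for all $a\geq a_i$. Therefore
\begin{equation}\label{eq:order}
\kappa\gg H_0^d\,.
\end{equation}
We first treat the least zero.

\begin{prop}\label{prop:least}
There are constants $h$ and $c>0$, depending only on $p$ and $d$, with the following property. For all large $H$, there is a rational series $f\in\F_p(x)[[\bt]]$ of type $(p;1,h,H)$ such that $\cZ(f)$ is nonempty and $\|\bn\|\geq\exp(cH^d)$ for every $\bn\in\cZ(f)$.
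\end{prop}

\begin{proof}
Put $N_i:=H_i(n_i+1)+1$ and
$$
a(\bn):=\sum_{i=1}^dx^{i-1}\big(x^{dN_i}+(1-x^d)^{N_1}-1\big)\,.
$$
The generating series is rational, of bounded degree in $\bt$ and of degree $O(H_0)$ in $x$. The $d$ summands involve different exponents of $x$ modulo $d$. Thus $a(\bn)=0$ if and only if $(1-x)^{N_1}=1-x^{N_i}$ for all $i$. This means that $N_1=\cdots=N_d=p^l$ for some $l\geq1$, and such an $\bn$ exists exactly when $\kappa\mid l$. Every zero therefore satisfies $\|\bn\|\geq(p^\kappa-1)/H_0-1$. Take $H_0$ to be a small multiple of $H$ and use \eqref{eq:order}.
\end{proof}

For Theorem \ref{thm:sharp} we construct one sequence for each of the two factors, and then combine them. Fix an integer $h_0\geq1$.

\medskip
\noindent{\bf Step 1.} \emph{The first sequence.}

Choose $\alpha_1,\ldots,\alpha_d,\beta_1,\ldots,\beta_d\in\overline{\F}_p$ whose degrees are $2d$ distinct primes between $h_0$ and $4^dh_0$. This is possible by Bertrand's postulate. Set
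$$
F:=\F_p(\alpha_1,\ldots,\alpha_d),\qquad L:=F(\beta_1,\ldots,\beta_d),\qquad\delta:=[L:\F_p]\geq h_0^{2d}\,.
$$
The element $\gamma_i:=\alpha_i\beta_i$ lies in neither $\F_p(\alpha_i)$ nor $\F_p(\beta_i)$, so it generates $\F_p(\alpha_i,\beta_i)$. Hence $L=\F_p[\gamma_1,\ldots,\gamma_d]$. We write $\gamma^{\bn}=\prod_i\gamma_i^{n_i}$, and similarly for $\alpha$ and $\beta$. The trace $\Tr:L\to F$ maps $\F_p(\beta_1,\ldots,\beta_d)$ to $\F_p$, because the degrees are coprime. Define
$$
g:=\sum_{n_1,\ldots,n_d\geq1}\Tr(\beta^{\bn})\bt^{\bn},\qquad
\phi=\sum_{\bn}\phi_{\bn}\bt^{\bn}:=\sum_{l\geq0}g^{p^l},\qquad
b(\bn):=\sum_{\bi\le\bn}\phi_{\bi}\alpha^{\bi}\in F\,,
$$
where $\bi\le\bn$ is meant coordinatewise. The series $g$ is a rational function over $\F_p$ of degree $O(h_0)$, and $\phi=g+\phi^p$. With $c:=\prod_i\gamma_i/(\gamma_i-1)\neq0$, this equation gives
\begin{equation}\label{eq:b}
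b(\bn)=\Tr\Big(c\prod_i(\gamma_i^{n_i}-1)\Big)+b(\lfloor\bn/p\rfloor)^p\,.
\end{equation}

Put $\chi(\bn):=(\gamma_1^{n_1},\ldots,\gamma_d^{n_d})$, and let $\Gamma:=\chi(\N^d)$, a finite group. Consider the pairs $(\eta,\psi)$, where $\eta\in\Gamma$ and $\psi\in L[X_1,\ldots,X_d]$ has degree at most $1$ in each variable. They form a finite group for the law
$$
(\eta,\psi)(\eta',\psi')=\big(\eta\eta',\ \psi(\eta'X)+\psi'(X)\big)\,.
$$
Say that a word $u$ \emph{realizes} $(\eta,\psi)$ if, for all $\bn$,
$$
\chi(u*\bn)=\eta\chi(\bn),\qquad b(u*\bn)=b(\bn)+\Tr\psi(\chi(\bn))\,.
$$
A concatenation of words realizes the product of the corresponding pairs. Iterating \eqref{eq:b} shows that every word $u$ whose length is divisible by $\delta$ realizes $(\chi([u]),\psi_u)$, where
\begin{equation}\label{eq:psi}
\psi_u(X)=\sum_{l<|u|}c^{p^l}\prod_{i}\Big(\gamma_i^{p^l\lfloor[u]_i/p^l\rfloor}X_i-1\Big)\,.
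\end{equation}

Call \emph{block} a word $\bj_0\cdots\bj_{p\delta-1}$ with exactly one nonzero digit, this digit being a standard basis vector in position $1$ or $2$. Blocks begin and end with the zero digit. Let $\mathcal G$ be the group generated by the pairs attached to the blocks. As it is finite, each of its elements is realized by a concatenation of blocks. It projects onto $\Gamma$, since $\gamma_i^p$ and $\gamma_i$ generate the same multiplicative group.

\begin{lem}\label{lem:group}
For every $\xi\in L$, some concatenation of blocks $u_\xi$ satisfies, for all $\bn$,
$$
\chi(u_\xi*\bn)=\chi(\bn),\qquad b(u_\xi*\bn)=b(\bn)+\Tr(\xi\gamma^{\bn})\,.
$$
\end{lem}

\begin{proof}
Let $\Psi$ be the additive group of those $\psi$ for which $(1,\psi)\in\mathcal G$. If $(\eta,\psi)$ and $(\eta,\psi')$ lie in $\mathcal G$, then $\psi-\psi'\in\Psi$. By conjugation, $\Psi$ is stable under each substitution $\tau_i:X_i\mapsto\gamma_iX_i$. We must show that $\Psi$ contains $L\,X_1\cdots X_d$.

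For $a\in\{1,2\}$, consider the block with $(1,0,\ldots,0)$ in position $a$, and put $c_a:=\sum_{l\le a}c^{p^l}$. Since $\sum_{l<p\delta}c^{p^l}=0$, the coefficient of $X_1\cdots X_d$ in \eqref{eq:psi} is $(\gamma_1^{p^a}-1)c_a$. Multiply the two corresponding pairs in both orders. The products have the same first component, and their coefficients of $X_1\cdots X_d$ differ by
$$
(\gamma_1^p-1)(\gamma_1^{p^2}-1)(c_1-c_2)\neq0\,.
$$
So $X_1\cdots X_d$ occurs in some $\psi\in\Psi$. Then $\prod_i(\tau_i-1)\psi$ is a nonzero multiple of $X_1\cdots X_d$ lying in $\Psi$. On such multiples $\tau_i$ acts as multiplication by $\gamma_i$, and $L=\F_p[\gamma_1,\ldots,\gamma_d]$. The lemma follows.
\end{proof}

\noindent{\bf Step 2.} \emph{The second sequence.}

Put $\Pi:=x_1\cdots x_d$. Consider the graph on $\{1,\ldots,6\}$ with the following labelled and weighted edges.
$$
\begin{array}{l|l|l}
\text{edges}&\text{label }\bj&\text{weight}\\\hline
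1\to1,\ \ 2\to1,\ \ 6\to6,\ \ 6\to5&\text{the zero digit}&1\\
1\to2,\ \ 2\to4,\ \ 3\to5,\ \ 5\to6&\text{any nonzero digit}&1\\
2\to3&\text{any nonzero digit}&\Pi^p\\
4\to5&\text{any nonzero digit}&-\Pi\\
3\to3&\text{any digit}&\prod_ix_i^{H_ij_i}\\
4\to4&\text{any digit}&1
\end{array}
$$
Let $A_{\bj}$ be the matrix of weights of the edges labelled $\bj$, with rows indexed by the source. The column $v({\bf0}):=(0,0,0,0,0,1)^{T}$ is fixed by $A_{\bf0}$. So \eqref{eq:rec} defines a map $v:\N^d\to\F_p[x_1,\ldots,x_d]^6$. Let $b'(\bn)$ be the first coordinate of $v(\bn)$. Then $b'([w])$ is a sum over the paths from $1$ to $6$ labelled $w$. Each path contributes the product of its weights, the weight in position $l$ being raised to the power $p^l$.

Write ${\bf1}$ for the digit $(1,\ldots,1)$. Let $w=u\,{\bf11}\,z\,{\bf11}\,u'$, where $z$ is arbitrary and neither $u{\bf1}$ nor ${\bf1}u'$ has two consecutive nonzero digits. A path from $1$ to $6$ must enter $\{3,4\}$ by the first pair of consecutive nonzero digits of $w$, and leave it by the last such pair. There are thus exactly two paths, and
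$$
b'([w])=\Big(\prod_ix_i^{1+H_i[z]_i}-\Pi^{p^{|z|}}\Big)^{p^{|u|+2}}\,.
$$
Consequently
\begin{equation}\label{eq:carry}
b'([w])=0\quad\Longleftrightarrow\quad H_i[z]_i=p^{|z|}-1\ \text{ for all }i\,.
\end{equation}
This forces $\kappa$ to divide $|z|$, and it holds for one word $z$ of length $\kappa$. From now on $z$ denotes that word.

\medskip
\noindent{\bf Step 3.} \emph{The series and its equation.}

Let $\iota$ be an injective $\F_p$-linear map from $F$ to the linear forms in new indeterminates $x_{d+1},\ldots,x_r$. Set
$$
f:=\sum_{\bn}\Big(b'(\bn)+\iota\big(\alpha^{-\bn}b(\bn)\big)\Big)\bt^{\bn}\in\F_p[\bx][[\bt]]\,.
$$
Then $\cZ(f)$ is the set of common zeros of $b$ and $b'$.

Let $V:=\sum_{\bn}v(\bn)\bt^{\bn}$, with coordinates $V_1,\ldots,V_6$. Since $\sum_{\bn}\alpha^{-\bn}b(\bn)\bt^{\bn}=\phi/\prod_i(1-t_i/\alpha_i)$, we have $f=V_1+\rho\phi$, where $\rho$ is obtained by applying $\iota$ to the coefficients of $1/\prod_i(1-t_i/\alpha_i)$. Using the minimal polynomials of the $\alpha_i$ as denominators, we see that $\rho$ is rational, of degree $O(h_0)$ in $\bt$ and $1$ in $\bx$.

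By \eqref{eq:rec} and the equation $\phi=g+\phi^p$, each of the eight series $V_1,\ldots,V_6,\phi,1$ is a linear combination of their $p$th powers. Hence the nine series $f,f^p,\ldots,f^{p^8}$ are linear combinations of their $p^8$th powers. The coefficients are rational functions of degree $O(h_0)$ in $\bt$ and $O(H_0)$ in $\bx$. Cramer's rule gives a nontrivial linear relation among the nine series, with polynomial coefficients obeying bounds of the same kind. Thus $f$ has type $(p;p^8,Ch_0,CH_0)$ for some integer $C=C(p,d)$.

\medskip
\noindent{\bf Step 4.} \emph{The kernel.}

For $0\le i<\kappa$, write $z=z_iz_i'$ with $|z_i|=i$. We claim that the $p^\delta\kappa$ words $u_\xi{\bf11}z_i$, with $\xi\in L$ and $0\le i<\kappa$, give distinct elements of the kernel of $\cZ(f)$.

Let $(\xi,i)\neq(\xi',i')$. Let $o$ be a string of zero digits such that the length of $w:={\bf11}z{\bf11}o$ is divisible by $\delta$. Choose a concatenation of blocks $u'$, and put $\bn:=[u']$. If $\xi\neq\xi'$, we require that
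\begin{equation}\label{eq:trace}
\Tr\big((\xi'-\xi)\gamma^{w*\bn}\big)\neq0\,.
\end{equation}
This can be arranged, because $\gamma^{w*\bn}=\gamma^{[w]}\gamma^{\bn}$ and the available values of $\gamma^{\bn}$ span $L$. The word $u_\xi w$ realizes a pair, so Lemma \ref{lem:group} gives
$$
b([u_\xi wu_\zeta u'])=b([u_\xi wu'])+\Tr(\zeta\gamma^{\bn})\qquad(\zeta\in L)\,.
$$
Choose $\zeta$ such that this is zero, and consider the suffix $z_i'{\bf11}ou_\zeta u'$.

Appended to $u_\xi{\bf11}z_i$, it gives a zero of $b$, and a zero of $b'$ by \eqref{eq:carry}. Now append it to $u_{\xi'}{\bf11}z_{i'}$. If $i'\neq i$, the middle word $z_{i'}z_i'$ has length $\kappa+i'-i$, so $b'$ does not vanish. If $i'=i$, the value of $b$ is the left side of \eqref{eq:trace}, by Lemma \ref{lem:group}, so $b$ does not vanish. This proves the claim.

By \eqref{eq:order}, we conclude that
$$
\comp(\cZ(f))\geq p^\delta\kappa\gg p^{h_0^{2d}}H_0^d\,.
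$$
Take $h_0=\lfloor h/C\rfloor$ and $H_0=\lfloor H/C\rfloor$. Over $\F_q(\bx)$ the series $f$ has type $(q;s,h,H)$, and Theorem \ref{thm:sharp} follows.\qed

\section{Concluding remarks}\label{sec:conclude}

Theorem \ref{thm:sharp} determines the growth in $h$ and $H$ for each fixed degree $s\geq p^8$. We have not determined the best constant in the exponent of $\exp(\Theta(h^{2d}))$, nor its dependence on $s$. For $s<p^8$, we know only that the factor $H^d$ is optimal, by Proposition \ref{prop:least} and Lemma \ref{lem:pump}.

If $R$ has arbitrary positive characteristic, the Chinese remainder theorem and Theorem \ref{thm:ring} express $\cZ(f)$ as an intersection of $p$-automatic sets, one for each prime $p$ dividing the characteristic. Each has complexity $O(H^d)$. When there are several such primes, our method gives no bound for the least element of the intersection. For linear recurrences, its emptiness is decidable by \cite{DS1}.

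\end{document}
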